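\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rk}{Remark}[section]
\newtheorem*{hy}{Hypotheses}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}

\title{A supermartingale proof of efficiency in rare event simulation
for stochastic fixed point equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collamore, Diao and Vidyashankar constructed an importance sampling estimator
for the tail of the solution to
$V\stackrel{\mathcal D}{=}A\max\{V,D\}+B$, and their main theorem asserts that
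it has bounded relative error. We give a short proof of this theorem, based on
two one-step inequalities and optional stopping. The proof needs only the
original measure and the measure used for simulation. It also yields more than
the original statement: one moment hypothesis is weakened, and the other is
removed. As complements, we give elementary proofs of the consistency of the
algorithm and of the asymptotics of its running time.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the Monte Carlo evaluation of $\bP\{V>u\}$, where $V$
solves the \emph{stochastic fixed point equation} (SFPE)
\begin{equation}\label{sfpe}
V\stackrel{\mathcal D}{=}A\max\{V,D\}+B,
\qquad (A,B,D)\in(0,\infty)\times\mathbb R^2,
\end{equation}
with $V$ independent of $(A,B,D)$ on the right. This equation, known as
Letac's model~E, governs ruin probabilities with investments, perpetuities and
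the ARCH(1) process. If $\E[A^\xi]=1$ for some $\xi>0$, then, under further
moment and nonlattice assumptions, the work of Kesten (1973) and Goldie (1991)
gives
\begin{equation}\label{tail}
u^\xi\,\bP\{V>u\}\to C\qquad\text{as }u\to\infty.
\end{equation}
See Collamore and Vidyashankar (2013) for a representation of $C$, and
Buraczewski and Damek (2017) for a characterization of when $C>0$.

Collamore, Diao and Vidyashankar (2014), henceforth CDV, estimate $\bP\{V>u\}$
by simulating the forward sequence
\begin{equation}\label{forward}
V_n=A_n\max\{V_{n-1},D_n\}+B_n,\qquad n=1,2,\ldots,
\end{equation}
over one excursion from an interval $[-M,M]$. The law of the driving sequence
is weighted by $A^\xi$ until the level $u$ is crossed, and is left unchanged
afterward. Their main theorem (Theorem~2.2 of CDV) states that, for a suitable
$M$, the resulting estimator has second moment $O(u^{-2\xi})$. When $C>0$ in
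\eqref{tail}, this is the bounded relative error property.

The proof in CDV dominates the likelihood ratio by a power of a stopped
perpetuity, whose terms are separated by Minkowski's and H\"older's
inequalities. The terms are then controlled through return times under a third
measure, with weight $A^{-\zeta}$ for some $\zeta>\xi$. This measure need not
exist. In that case a second argument is required, involving a sequence of
truncations of $A$ and the assumption that $|D|+|B|/A$ has moments of all
orders. We know of no other proof of the theorem. Subsequent work has treated
different settings, such as recursions on trees [Collamore, Vidyashankar and
Xu (2013), Basrak et al.\ (2022)] and heavy-tailed $\log A$ [Chen, Rhee and
Zwart (2018)].

Our purpose is to give a direct proof. Put $S_n=\log(A_1\cdots A_n)$. The
second moment is essentially governed by $e^{-2\xi S_n}|V_n|^{2\xi}$ at the
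crossing time. This process would be constant if the recursion were
$V_n=A_nV_{n-1}$, but $B$ and $D$ produce an error of lower order at each step.
We absorb the error by adding $|v|^{2\xi-\eps}$ to $|v|^{2\xi}$. Under the
simulation measure, the added term contracts by approximately
$\E[A^{\xi-\eps}]<1$, and for large $|v|$ this gain exceeds the error. The
corrected process is thus a supermartingale during the excursion, and optional
stopping applies. No perpetuity, third measure or truncation sequence is
needed.

The general method is not new. Lyapunov inequalities for the second moment of
an importance sampling estimator are due to Blanchet and Glynn (2008).
Blanchet, Lam and Zwart (2012), whose work is the closest in method, used them
to prove logarithmic efficiency of a different, state-dependent, sampler for
perpetuities. Correcting an almost harmonic function by a term of lower order
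is a familiar device for Markov chains; see Menshikov, Popov and Wade (2017).
Exact harmonic functions for killed chains under Cram\'er's condition are
constructed in Denisov, Korshunov and Wachtel (2013). Our contribution is the
function $h$ in \eqref{defh} below, and the observation that it suffices for
the estimator of CDV.

In Section~\ref{sec2} we recall the algorithm and state the results, numbered
as in CDV. The main result is Theorem~\ref{thmEff}, and it is proved in
Section~\ref{sec3}. We also prove the accompanying results on consistency
(Section~\ref{sec3}) and running time (Section~\ref{sec4}); neither is used in
the proof of Theorem~\ref{thmEff}. We do not treat the comparison with other
changes of measure given in Theorem~2.4 of CDV.

\section{The estimator and a statement of the results}\label{sec2}

\subsection{Background: Hypotheses and the stationary sequence}\label{sec2.1}

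Under $\bP$, let $Y_n=(A_n,B_n,D_n)$ be i.i.d.\ with the law $\mu$ of $(A,B,D)$
and independent of $V_0$. Let $\fF_n=\sigma(V_0,Y_1,\ldots,Y_n)$, and set
\[
\lambda(\alpha)=\E[A^\alpha],\qquad S_n=\sum_{i=1}^n\log A_i,\qquad
R_n=|D_n|+\frac{|B_n|}{A_n}.
\]
We write $R$ for a generic $R_n$. Since $|\max\{v,D\}-v^+|\le|D|$, the
recursion \eqref{forward} satisfies
\begin{equation}\label{basic}
|V_n-A_nV_{n-1}^+|\le A_nR_n,\qquad\text{and hence}\qquad
|V_n|\le A_n(|V_{n-1}|+R_n).
\end{equation}
When $\lambda(\xi)=1$, let $\mu_\xi$ be the probability measure with density
$A^\xi$ with respect to $\mu$. We write $\bP_\xi$ and $\E_\xi$ when the $Y_n$
are i.i.d.\ with law $\mu_\xi$.

\begin{hy}\leavevmode
\begin{itemize}
\item[(A$_1$)] $\lambda(\xi)=1$ for some $\xi>0$, and $\bP\{A=1\}<1$.
\item[(A$_2$)] $\E_\xi[R^\xi]<\infty$; equivalently, $\E[|B|^\xi]<\infty$ and
$\E[(A|D|)^\xi]<\infty$.
\item[(A$_3$)] $\E_\xi[R^{2\xi}]<\infty$; equivalently,
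$\E[(A^{-1}|B|^2)^\xi]<\infty$ and $\E[(A|D|^2)^\xi]<\infty$.
\end{itemize}
\end{hy}

Note that (A$_3$) implies (A$_2$). By the strict form of Jensen's inequality,
(A$_1$) implies that $\lambda(\alpha)<1$ for $0<\alpha<\xi$. Throughout, we fix
\[
\eps\in(0,\min\{1,\xi\})\qquad\text{and}\qquad\rho\in(\lambda(\eps),1).
\]

Under (A$_1$) and (A$_2$), the solution of \eqref{sfpe} is obtained by backward
iteration, as in Letac (1986). Extend $\{Y_n\}$ to $n\in\mathbb Z$. The map
$F_n(v)=A_n\max\{v,D_n\}+B_n$ is $A_n$-Lipschitz, so the $m$th increment of the
sequence $F_n\circ\cdots\circ F_{n-m}(0)$, $m\ge0$, has $\eps$th absolute
moment at most $\lambda(\eps)^m\E[(AR)^\eps]$. The sequence therefore converges
a.s.\ to a limit $V_n^*$. These limits satisfy \eqref{forward} and, being a
factor of an i.i.d.\ sequence, are stationary and ergodic. Their common law
$\pi$ is the law of $V$.

\subsection{The algorithm}

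Let $\cC=[-M,M]$, and define
\[
K=\inf\{n\ge1:V_n\in\cC\},\qquad T_u=\inf\{n\ge0:V_n>u\},\qquad
N_u=\sum_{0\le n<K}\one_{\{V_n>u\}}.
\]
Under the \emph{dual measure} $\bP_\fD$, the conditional law of $Y_n$ given
$\fF_{n-1}$ is $\mu_\xi$ if $n\le T_u$ and $\mu$ if $n>T_u$. The estimator of
CDV is
\begin{equation}\label{est}
\cE_u=N_u\,e^{-\xi S_{T_u}}\one_{\{T_u<K\}}.
\end{equation}
The algorithm first draws an i.i.d.\ sample $V^{(1)},\ldots,V^{(k)}$ from
$\pi$. Let $\hat\pi_k(\cC)$ be the fraction of this sample lying in $\cC$, and
let $\hat\gamma_k$ be the empirical law of the points lying in $\cC$. The
algorithm then simulates $n$ independent copies of $\cE_u$ under $\bP_\fD$,
with $V_0\sim\hat\gamma_k$, and returns $\hat\pi_k(\cC)\widehat\cE_{u,n}$,
where $\widehat\cE_{u,n}$ is their average.

\subsection{Consistency and efficiency}

\begin{Th}\label{thmCons}
Assume \textup{(A$_1$)} and \textup{(A$_2$)}, and let $\pi(\cC)>0$. Then for
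every $u$,
\[
\lim_{k\to\infty}\lim_{n\to\infty}\hat\pi_k(\cC)\widehat\cE_{u,n}
=\bP\{V>u\}\qquad\text{a.s.}
\]
\end{Th}

The following is the main theorem.

\begin{Th}\label{thmEff}
Assume \textup{(A$_1$)} and \textup{(A$_3$)}. Then there is a finite $M_0\ge1$
such that, for every $M\ge M_0$,
\begin{equation}\label{main}
\sup_{u\ge0}\,\sup_{v\in\cC}\,u^{2\xi}\,\E_\fD[\cE_u^2\mid V_0=v]
\le\frac{2(1+\rho)}{(1-\rho)^2}\,M^{2\xi}.
\end{equation}
In particular, since each $\hat\gamma_k$ is supported on $\cC$,
\begin{equation}\label{BRE}
\sup_{u\ge0}\,\sup_{k}\,u^{2\xi}\,\E_\fD[\cE_u^2\mid V_0\sim\hat\gamma_k]<\infty.
\end{equation}
\end{Th}

\begin{Rk}
Theorem~2.2 of CDV asserts \eqref{BRE} for some $M>0$. Its hypotheses include
the following:
\begin{itemize}
\item[(a)] $\lambda(\xi)=1$ and $\bP\{A>1\}>0$;
\item[(b)] $\E[(A^{-1}|B|^2)^\alpha]<\infty$ and $\E[(A|D|^2)^\alpha]<\infty$
for some $\alpha>\xi$;
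\item[(c)] either $\lambda(\alpha)<\infty$ for some $\alpha<-\xi$, or
$\E[R^\alpha]<\infty$ for all $\alpha>0$.
\end{itemize}
Since (a) gives (A$_1$) and (b) gives (A$_3$), that theorem is contained in
Theorem~\ref{thmEff}. Moreover, $\alpha=\xi$ is now allowed in (b), and (c) is
not needed.
\end{Rk}

\subsection{Running time}

Set $m_0=-\E[\log A]$ and $m_\xi=\E_\xi[\log A]$. Under (A$_1$), both are
positive by Jensen's inequality.

\begin{Th}\label{thmTime}
Assume \textup{(A$_1$)} and \textup{(A$_2$)}, and suppose that $m_0$ and
$m_\xi$ are finite. Let $M$ be sufficiently large, and let $V_0$ have any law
on $\cC$ for which $\bP_\xi\{T_M<K\}>0$. Then
\begin{gather}
\E_\xi[K;K<\infty]<\infty,\qquad \E_\fD[K]<\infty\quad\text{for all }u\ge M;
\label{timeA}\\
\lim_{u\to\infty}\E_\fD\Bigl[\frac{T_u}{\log u}\Bigm|T_u<K\Bigr]
=\frac1{m_\xi};\label{timeB}\\
\lim_{u\to\infty}\E_\fD\Bigl[\frac{K-T_u}{\log u}\Bigm|T_u<K\Bigr]
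=\frac1{m_0}.\label{timeC}
\end{gather}
\end{Th}

\begin{Rk}
The condition on $V_0$ only excludes the case where the conditioning events
are null. The proof in CDV also takes $M$ large enough for a drift condition to
hold outside $\cC$. Their assumptions of a density component for $A$, of third
moments for $\log A$, and of polynomial decay of
$\bP_\xi\{V_1\le1\mid V_0=v\}$ are not imposed here.
\end{Rk}

\section{Proofs of consistency and efficiency}\label{sec3}

Consistency follows from the cycle decomposition of Kac (1947).

\begin{proof}[Proof of Theorem~\ref{thmCons}]
Let $H(v)=\E[N_u\mid V_0=v]$. Since $d\bP/d\bP_\xi=e^{-\xi S_n}$ on $\fF_n$,
and $N_u=0$ unless $T_u<K$, we have $\E_\fD[\cE_u\mid V_0=v]=H(v)$. By
ergodicity, $\{V_n^*\}$ a.s.\ visits $\cC$ at some time $-n\le0$. Decomposing
according to the last such visit gives
\[
\bP\{V_0^*>u\}=\sum_{n\ge0}\int_\cC\bP\{K>n,\,V_n>u\mid V_0=v\}\,\pi(dv)
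=\int_\cC H\,d\pi.
\]
Two applications of the strong law of large numbers, the first conditional on
the sample from $\pi$, now yield
\[
\hat\pi_k(\cC)\widehat\cE_{u,n}
\xrightarrow[n\to\infty]{}\frac1k\sum_{j=1}^k(H\one_\cC)(V^{(j)})
\xrightarrow[k\to\infty]{}\bP\{V>u\}\qquad\text{a.s.}\qedhere
\]
\end{proof}

We turn to efficiency. Define
\begin{equation}\label{defh}
h(x)=x^{2\xi}+\min\{x^{2\xi},\,x^{2\xi-\eps}\},\qquad x\ge0.
\end{equation}
This function is increasing, and $x^{2\xi}\le h(x)\le2x^{2\xi}$. Part (i) of
the next lemma is the usual geometric drift condition (cf.\ Lemma~3.1 of CDV).
Part (ii) is the key estimate.

\begin{Lm}\label{lem}
Assume \textup{(A$_1$)}. Then, for all sufficiently large $x$:
\begin{itemize}
\item[\textup{(i)}] under \textup{(A$_2$)},
$\;\E[(A(x+R))^\eps]\le\rho x^\eps$;
\item[\textup{(ii)}] under \textup{(A$_3$)},
$\;\E_\xi[A^{-2\xi}h(A(x+R))]\le h(x)$.
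\end{itemize}
\end{Lm}

\begin{proof}
(i) Since $\eps<1$, the left-hand side is at most
$\lambda(\eps)x^\eps+\E[(AR)^\eps]$. Here $\lambda(\eps)<\rho$, and the last
term is finite because $\E[(AR)^\xi]=\E_\xi[R^\xi]<\infty$.

(ii) Let $x\ge1$ and $\Delta=(x+R)^{2\xi}-x^{2\xi}\ge0$. Then
\begin{align*}
A^{-2\xi}h(A(x+R))
&=(x^{2\xi}+\Delta)\bigl(1+\min\{1,(A(x+R))^{-\eps}\}\bigr)\\
&\le x^{2\xi}\bigl(1+(Ax)^{-\eps}\bigr)+2\Delta.
\end{align*}
If $2\xi\le1$, then $\Delta\le R^{2\xi}$. If $2\xi>1$, the mean value theorem
gives $\Delta\le2\xi x^{2\xi-1}(1+R)^{2\xi}$. In either case
$\E_\xi[\Delta]=o(x^{2\xi-\eps})$ as $x\to\infty$, by (A$_3$) and the choice of
$\eps$. Since $\E_\xi[A^{-\eps}]=\lambda(\xi-\eps)<1$, we obtain for large $x$
that
\[
\E_\xi[A^{-2\xi}h(A(x+R))]
\le x^{2\xi}+\bigl(\lambda(\xi-\eps)+o(1)\bigr)x^{2\xi-\eps}\le h(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEff}]
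Choose $M_0\ge1$ so that both parts of Lemma~\ref{lem} hold for $x\ge M_0$.
Let $M\ge M_0$, and set
\[
X_n=(|V_n|\vee M)\one_{\{K>n\}},\qquad n\ge0.
\]
For $n\ge1$, this is simply $|V_n|\one_{\{K>n\}}$. So by \eqref{basic}, either
$X_{n-1}=X_n=0$, or else $X_{n-1}\ge M$ and $X_n\le A_n(X_{n-1}+R_n)$. Since
$x^\eps$ and $h(x)$ are increasing and vanish at $0$, the lemma shows that, for
any initial state in $\mathbb R$,
\begin{align}
\rho^{-n}X_n^\eps\quad&\text{is a supermartingale under }\bP,\label{sm1}\\
e^{-2\xi S_n}h(X_n)\quad&\text{is a supermartingale under }\bP_\xi.\label{sm2}
\end{align}
We apply \eqref{sm1} after time $T_u$ and \eqref{sm2} before it. We may assume
that $u>0$.

The $j$th exceedance of $u$ occurs at a time $n\ge j-1$, and therefore
\[
N_u^2=\sum_{j=1}^{N_u}(2j-1)\le\sum_{n\ge0}(2n+1)\one_{\{X_n>u\}}.
\]
Put $c=\sum_{n\ge0}(2n+1)\rho^n=(1+\rho)/(1-\rho)^2$. For $w>u$, Markov's
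inequality and \eqref{sm1} give
\begin{equation}\label{after}
\E[N_u^2\mid V_0=w]\le c\Bigl(\frac{w\vee M}{u}\Bigr)^{\eps}
\le c\Bigl(\frac{w\vee M}{u}\Bigr)^{2\xi}\le c\,u^{-2\xi}h(w\vee M).
\end{equation}

Now let $V_0=v\in\cC$, so that $X_0=M$. Under $\bP_\fD$, the chain follows
$\bP_\xi$ up to time $T_u$ and $\bP$ thereafter, and no exceedance precedes
$T_u$. On $\{T_u<K\}$, the strong Markov property thus allows us to bound
$\E_\fD[N_u^2\mid\fF_{T_u}]$ by \eqref{after} with $w=V_{T_u}$, for which
$w\vee M=X_{T_u}$. Hence
\[
u^{2\xi}\,\E_\fD[\cE_u^2]
\le c\,\E_\xi\bigl[e^{-2\xi S_{T_u}}h(X_{T_u});\,T_u<K\bigr]
\le c\,h(M)\le2cM^{2\xi},
\]
where the middle inequality is optional stopping for the nonnegative
supermartingale \eqref{sm2}. This is \eqref{main}.
\end{proof}

\begin{Rk}
Suppose that $T_u$ is instead defined as an infimum over $n\ge1$. This makes a
difference only if $u<V_0\le M$. One exceedance then precedes $T_u$, so on
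$\{T_u<K\}$ the count $N_u$ is at most twice the count from $T_u$ onward. Thus
\eqref{main} holds with its right-hand side multiplied by $4$.
\end{Rk}

\begin{Rk}
Let $p\ge1$ and suppose that $\E_\xi[R^{p\xi}]<\infty$. Replacing $2\xi$ by
$p\xi$ and $2n+1$ by $(n+1)^p-n^p$ throughout, the same argument shows that
$u^{p\xi}\E_\fD[\cE_u^p]$ is bounded. Also, the recursion entered only through
the Markov property and the second inequality in \eqref{basic}. The proof
therefore applies to $V_n=F_n(V_{n-1})$ whenever $(F_n,A_n,R_n)$ are i.i.d.\
and $|F_n(v)|\le A_n(|v|+R_n)$ for all $v$.
\end{Rk}

\section{Proof of the results on running time}\label{sec4}

Like CDV (Lemma~5.1), we start from a drift inequality for a negative power of
$V_n$. The remaining tools are the law of large numbers and Wald's identity.

\begin{proof}[Proof of Theorem~\ref{thmTime}]
\emph{Step 1: A drift inequality under $\bP_\xi$.}
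Let $M\ge2$. Set $g(v)=(v\vee M)^{-\eps}$ for $v\ge-M$ and $g(v)=2M^{-\eps}$
for $v<-M$, so that $g\le2$. Choose $\eta\in(0,1)$ and $r\in(3/4,1)$ with
$(1-\eta)^{-\eps}\lambda(\xi-\eps)<r$. By \eqref{basic},
$V_1\ge A_1(V_0^+-R_1)$, whence
\[
\E_\xi[g(V_1)\mid V_0=v]\le
\begin{cases}
(1-\eta)^{-\eps}\lambda(\xi-\eps)v^{-\eps}+2\bP_\xi\{R>\eta v\},&v>M,\\[2pt]
M^{-\eps}\bigl(1+\bP_\xi\{AR>M\}\bigr),&v<-M.
\end{cases}
\]
By (A$_2$), $\bP_\xi\{R>\eta v\}=O(v^{-\xi})=o(v^{-\eps})$. So for large $M$,
both bounds are at most $rg(v)$. Fix such an $M$, large enough that \eqref{sm1}
also holds; this requires only Lemma~\ref{lem}(i). Iteration gives
\begin{equation}\label{gdecay}
\E_\xi[g(V_n);K\ge n]\le2r^{n-1},\qquad n\ge1.
\end{equation}
As $g=M^{-\eps}$ on $\cC$, we get $\bP_\xi\{K=n\}\le2M^\eps r^{n-1}$, proving
the first part of \eqref{timeA}. If $V_0=v>M$, then $g(V_{n\wedge K})$ is a
$\bP_\xi$-supermartingale, so
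$\bP_\xi\{K<\infty\mid V_0=v\}\le(M/v)^\eps<1$. Since $\bP_\xi\{T_M<K\}>0$, it
follows that $q:=\bP_\xi\{K=\infty\}>0$.

\medskip
\emph{Step 2: Proof of \eqref{timeB}.}
Let $u\ge M$ and $\tau_u=T_u\wedge K$. Since $g\ge u^{-\eps}$ on $(-\infty,u]$,
\eqref{gdecay} gives $\bP_\xi\{\tau_u>n\}\le2u^\eps r^{n-1}$. Thus
$\{\tau_u/\log u:u\ge M\}$ is uniformly integrable under $\bP_\xi$.

By \eqref{gdecay} and (A$_2$), the series
$\sum_{n\ge1}(1+R_{n+1}^\eps)g(V_n)\one_{\{K\ge n\}}$ has finite
$\bP_\xi$-mean. So a.s.\ on $\{K=\infty\}$, we have $V_n\to+\infty$ and
$R_{n+1}/V_n\to0$. On this event, \eqref{basic} gives
$\log V_{n+1}-\log V_n=\log A_{n+1}+o(1)$; hence $n^{-1}\log V_n\to m_\xi$ and
$T_u/\log u\to1/m_\xi$. On $\{K<\infty\}$, we have $T_u>K$ for all large $u$.
Consequently,
\[
\bP_\xi\{T_u<K\}\to q\qquad\text{and}\qquad
\E_\xi\Bigl[\frac{T_u}{\log u};\,T_u<K\Bigr]\to\frac q{m_\xi}.
\]
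Since $\bP_\fD$ and $\bP_\xi$ agree up to time $T_u$, this proves
\eqref{timeB}.

\medskip
\emph{Step 3: The return time from a high level.}
Let $\phi(x)=\E[K\mid V_0=x]$. By \eqref{sm1},
$\bP\{K>n\mid V_0=x\}\le\min\{1,\rho^n(|x|\vee1)^\eps\}$. Summing over $n$, we
find a constant $\Theta$ such that
\begin{equation}\label{philog}
\phi(x)\le\Theta(1+\log^+|x|),\qquad x\in\mathbb R.
\end{equation}
We claim that
\begin{equation}\label{phiasy}
\phi(x)\sim\frac{\log x}{m_0}\qquad\text{as }x\to+\infty.
\end{equation}
Set $U_0=0$ and $U_n=A_n(U_{n-1}+R_n)$. If $V_0=x>0$, then \eqref{basic} and
induction give
\[
|V_n-xe^{S_n}|\le U_n.
\]
Moreover, $\sup_n\E[U_n^\eps]\le\E[(AR)^\eps]/(1-\lambda(\eps))$. By the
Borel--Cantelli lemma, $\log^+U_n=o(n)$ a.s.\ under $\bP$; also
$S_n=-m_0n+o(n)$ a.s. Fix $\delta\in(0,1)$. Then a.s., for all large $x$,
\[
V_n\ge x^{\delta/2}-x^{\delta/4}>M\qquad
\text{for every }n\le(1-\delta)\frac{\log x}{m_0}.
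\]
Fatou's lemma, followed by $\delta\downarrow0$, gives the lower bound in
\eqref{phiasy}. For the upper bound, take $n=\lceil(\log x)/m_0\rceil$. By the
Markov property at time $n$, \eqref{philog} and the $L_1$ law of large numbers,
\[
\phi(x)\le n+\Theta\,\E\bigl[1+\log^+(xe^{S_n}+U_n)\bigr]
\le n+\Theta\,\E\bigl[|S_n+m_0n|\bigr]+O(1)=n+o(n).
\]

\medskip
\emph{Step 4: Proof of \eqref{timeC}.}
The variables $L_n=\log^+(A_n(1+R_n))$ are i.i.d.\ and integrable under
$\bP_\xi$. For $u\ge M$, \eqref{basic} gives $0<\log(V_{T_u}/u)\le L_{T_u}$ on
$\{T_u<K\}$. On this event, for any $a>0$, we also have
$L_{T_u}\le a+\sum_{n=1}^{\tau_u}L_n\one_{\{L_n>a\}}$. By Wald's identity,
\begin{equation}\label{over}
\E_\xi[\log(V_{T_u}/u);\,T_u<K]\le a+\E_\xi[\tau_u]\,\E_\xi[L_1;L_1>a].
\end{equation}
Since $\E_\xi[\tau_u]=O(\log u)$ by Step~2 and $a$ is arbitrary, the left-hand
side is $o(\log u)$. The strong Markov property and \eqref{phiasy} now yield
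\[
\E_\fD[K-T_u;\,T_u<K]=\E_\xi[\phi(V_{T_u});\,T_u<K]\sim\frac{q\log u}{m_0},
\]
which proves \eqref{timeC}. Finally, for each $u\ge M$ this expectation is
finite by \eqref{philog} and \eqref{over}. Adding $\E_\xi[\tau_u]$ to it gives
$\E_\fD[K]<\infty$, the second part of \eqref{timeA}.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Basrak, B., Conroy, M., Olvera-Cravioto, M. and Palmowski, Z. (2022).
Importance sampling for maxima on trees. \emph{Stochastic Process. Appl.}
\textbf{148}. arXiv:2004.08966.

Blanchet, J. and Glynn, P. (2008). Efficient rare-event simulation for the
maximum of heavy-tailed random walks. \emph{Ann. Appl. Probab.} \textbf{18}
1351--1378.

Blanchet, J., Lam, H. and Zwart, B. (2012). Efficient rare-event simulation for
perpetuities. \emph{Stochastic Process. Appl.} \textbf{122}. arXiv:1201.3419.

Buraczewski, D. and Damek, E. (2017). A simple proof of heavy tail estimates
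for affine type Lipschitz recursions. \emph{Stochastic Process. Appl.}
\textbf{127}. arXiv:1604.06943.

Chen, B., Rhee, C.-H. and Zwart, B. (2018). Importance sampling of heavy-tailed
iterated random functions. \emph{Adv. in Appl. Probab.} \textbf{50}.
arXiv:1609.03182.

Collamore, J.~F., Diao, G. and Vidyashankar, A.~N. (2014). Rare event
simulation for processes generated via stochastic fixed point equations.
\emph{Ann. Appl. Probab.} \textbf{24} 2143--2175. arXiv:1107.3284.

Collamore, J.~F. and Vidyashankar, A.~N. (2013). Tail estimates for stochastic
fixed point equations via nonlinear renewal theory. \emph{Stochastic Process.
Appl.} \textbf{123} 3378--3429.

Collamore, J.~F., Vidyashankar, A.~N. and Xu, J. (2013). Rare event simulation
for stochastic fixed point equations related to the smoothing transformation.
In \emph{Proceedings of the 2013 Winter Simulation Conference}.

Denisov, D., Korshunov, D. and Wachtel, V. (2013). Harmonic functions and
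stationary distributions for asymptotically homogeneous transition kernels on
$\mathbb Z^+$. arXiv:1312.2201.

Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random
equations. \emph{Ann. Appl. Probab.} \textbf{1} 126--166.

Kac, M. (1947). On the notion of recurrence in discrete stochastic processes.
\emph{Bull. Amer. Math. Soc.} \textbf{53} 1002--1010.

Kesten, H. (1973). Random difference equations and renewal theory for products
of random matrices. \emph{Acta Math.} \textbf{131} 207--248.

Letac, G. (1986). A contraction principle for certain Markov chains and its
applications. \emph{Contemp. Math.} \textbf{50} 263--273.

Menshikov, M., Popov, S. and Wade, A. (2017). \emph{Non-homogeneous Random
Walks: Lyapunov Function Methods for Near-Critical Stochastic Systems}.
Cambridge Univ. Press.

\endgroup
\end{document}
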